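\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wpsi}{\widehat{\psi}}
\newcommand{\Lj}{\Lambda_{\mathrm{jump}}}
\newcommand{\Ln}{\Lambda_{\mathrm{null}}}

\begin{document}
\begin{frontmatter}
\title{Sharp Deviation and Jump Estimates for Scalogram Ridges in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ridge of the scalogram of a signal observed in stationary Gaussian noise of strength $\sigma$. Liu, Sheu and Wu bounded the probability that this ridge deviates from the clean ridge, and asked how often it jumps. We determine the exact exponent of the deviation probability for every threshold, with no conditioning and no concavity assumption. The upper bound follows from an explicit estimate for the density of the ridge point, valid for all $\sigma$. For real-analytic data, including Morse wavelets, the lower bound matches it up to a power of $\sigma$. Near a nondegenerate clean ridge point we give the distribution in closed form, with exponentially small relative error. We also prove that the ridge is almost surely piecewise $C^1$ with locally finitely many jumps, that the number of jumps within a compact range of scales has finite mean, and we find the exact exponent of the probability of a jump.
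\end{abstract}

\begin{keyword}
analytic wavelet transform; Gaussian random field; Kac--Rice formula; large deviations; ridge deviation; ridge jump.
\MSC[2010]: 42C40, 60F10, 60G15, 60G60, 60G70.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The instantaneous frequency of an oscillatory signal is commonly read from the ridge of its scalogram, that is, from the scale at which the analytic wavelet transform (AWT) has the largest modulus \cite{Delprat,Carmona,Lilly}. Noise affects the ridge in two ways: it displaces it, and it breaks it into pieces. Both effects limit the accuracy of ridge extraction, so it is useful to know how likely they are.

Approximations to the bias and variance of the ridge in white noise were given in \cite{Sejdic}. A probabilistic theory for correlated Gaussian noise was developed by Liu, Sheu and Wu \cite{LSW}, whose model we adopt. They treat the noisy ridge $s_Y$ as a set-valued process, and prove that it is upper hemicontinuous and single-valued at rational times. They obtain local $C^1$ regularity under a nondegeneracy hypothesis which they support numerically. Their Theorems 3 and 4 bound the deviation from the clean ridge $s_f$ by means of the Borell--TIS inequality. Theorem 4 requires the clean scalogram to be concave on the search window and the threshold to exceed a noise-dependent level, and it conditions on the ridge being interior to the window. The authors point out that their constants are conservative, and they leave open how often the ridge jumps. Their later paper \cite{LSW2} adds a bound for comparing two fixed scales. To our knowledge, the true exponent was not known for either deviations or jumps.

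We write the observation as $Y=f+\sigma\Phi$ and make three contributions. First, we show that
\[
\Pb(|s_Y-s_f|>\varepsilon)=\exp\big(-\sigma^{-2}(\Lambda_\varepsilon+o(1))\big),\qquad\sigma\to0,
\]
for every threshold $\varepsilon$, where $\Lambda_\varepsilon$ is the least energy of a perturbation that moves the ridge by that amount (Theorem \ref{thm:dev} and Corollary \ref{cor:dev}). The upper bound is nonasymptotic and loses only a power of $\sigma$. For real-analytic data the same is true of the lower bound. Second, for small $\varepsilon$ we compute both $\Lambda_\varepsilon$ and the probability itself (Theorem \ref{thm:local}). As $\varepsilon\to0$, the true exponent is at least $9/4$ times that of \cite[Theorem 4]{LSW}, and at least $9$ times for a pure tone and a real $\wpsi$. Third, we address the question on jumps. The ridge is almost surely piecewise $C^1$, with no nondegeneracy hypothesis on the noisy scalogram (Theorem \ref{thm:structure}). Its jumps are exponentially rare when the clean ridge is unique and nondegenerate, and we identify the exponent (Theorem \ref{thm:jump}). Our assumptions on the wavelet and the noise are implied by those of \cite{LSW}.

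The main observation is that, once the phase is fixed, the condition that a given scale is a ridge point is a convex constraint on the AWT. We insert this constraint into the Kac--Rice formula and shift the Gaussian measure towards the nearest point that satisfies it. The ingredients are classical. Kac--Rice formulas for a global maximizer appear in \cite{AW,TLT}, and the shift is the dominating point method \cite{Ney}. The reduction of a tail probability to the sign of an estimating function is used in \cite{Daniels}. Divided differences are a standard way to treat Kac--Rice integrals near the diagonal \cite{Cuzick,AL}.

Section \ref{sec:prelim} describes the model, and Section \ref{sec:awt} collects properties of the AWT of the noise. Ridges and their costs are defined in Section \ref{sec:def}. The results are stated in Section \ref{sec:main}, discussed in Section \ref{sec:concl}, and proved in Section \ref{sec:proofs}.

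\section{Preliminary}\label{sec:prelim}

Let $Y=f+\sigma\Phi$ with $\sigma>0$, so that $\sigma^{-2}$ is proportional to the signal-to-noise ratio. The motivating example is the adaptive harmonic model $f=\sum_m A_m\cos(2\pi\phi_m)$ used in \cite{LSW}. However, $f$ enters our arguments only through its AWT
\[
W_f(t,s)=\int_\R f(\tau)\,\frac1s\,\overline{\psi\Big(\frac{\tau-t}{s}\Big)}\,d\tau,\qquad t\in\R,\ s>0 .
\]

\begin{Assumption}\label{as:noise}
$\Phi$ is a centered stationary Gaussian process with covariance $\int_\R e^{it\lambda}p(\lambda)d\lambda$. For some $H\in(0,1)$, $\gamma\in(0,2)$ and $C>0$,
\[
0<p(\lambda)\le C\min\{|\lambda|^{H-1},|\lambda|^{-1-\gamma}\},\qquad\lambda\ne0 .
\]
\end{Assumption}

\begin{Assumption}\label{as:psi}
The wavelet $\psi\in L^1\cap L^2$ is nonzero, and $\wpsi(\lambda)=\int e^{-it\lambda}\psi(t)dt$ vanishes for $\lambda\le0$. On $(0,\infty)$, $\wpsi$ is three times differentiable and the following functions are bounded:
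\[
\lambda\wpsi,\quad\lambda^2\wpsi,\quad\wpsi',\quad\lambda\wpsi',\quad\lambda^2\wpsi',\quad\lambda^2\wpsi'',\quad\lambda^3\wpsi'',\quad\lambda^3\wpsi'''.
\]
\end{Assumption}

These two assumptions are in force throughout. They follow from Assumptions 1--3 of \cite{LSW}, and cover both long- and short-range dependence.

Let $\Hs=L^2((0,\infty);\C)$, with inner product $\langle g,h\rangle=\int g\bar h$ and norm $\|\cdot\|$. Put
\[
k_{t,s}(\lambda)=e^{-it\lambda}\wpsi(s\lambda)\sqrt{p(\lambda)},\qquad (Kh)(t,s)=\langle h,k_{t,s}\rangle .
\]
The spectral representation of $\Phi$ gives $W_\Phi(t,s)=\langle Z,k_{t,s}\rangle$, where $Z$ is a complex white noise. This means that the variables $\langle Z,h\rangle$ are jointly circularly symmetric Gaussian with $\E|\langle Z,h\rangle|^2=\|h\|^2$. We abbreviate
\[
\mu=W_f,\qquad\xi=W_\Phi,\qquad X=W_Y=\mu+\sigma\xi,\qquad S_f=|\mu|^2,\qquad S_Y=|X|^2 .
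\]
When $t$ is fixed we omit it, and primes on these functions and on $k$ denote derivatives in scale.

The search window $B$ is either a nondegenerate compact interval in $(0,\infty)$ or all of $(0,\infty)$. The letters $T\subset\R$ and $V\subset(0,\infty)$ denote compact intervals, and
\[
\|u\|_{j,V}=\sup_B|u|+\|u\|_{C^j(V)} .
\]

\section{AWT for Gaussian random processes}\label{sec:awt}

Let $C_0(T\times(0,\infty))$ be the space of continuous functions that tend to zero as $s\to0$ and as $s\to\infty$, uniformly in $t\in T$. The first proposition is essentially \cite[Proposition 2 and Corollary 1]{LSW}, in the form that we need.

\begin{Proposition}\label{prop:reg}
The map $(t,s)\mapsto k_{t,s}\in\Hs$ is $C^2$, it is $C^3$ in $s$, and $\partial_s^2k$ is locally Lipschitz in $(t,s)$. Almost surely $\xi$ is $C^2$ and belongs to $C_0(T\times(0,\infty))$ for every $T$. The operator $K$ is compact into this space and bounded into $C^2(T\times V)$.
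\end{Proposition}

The second proposition says that along the scale axis the noise can take any shape. It supplies all the nondegeneracy that we use.

\begin{Proposition}\label{prop:rich}
Fix $t$.

\noindent(a) The vectors $\partial_s^lk_s$, with $s>0$ and $0\le l\le3$, are linearly independent over $\C$.

\noindent(b) Let $u\in C^2(0,\infty)$ tend to zero at both ends. Then $u$ can be approximated in $\|\cdot\|_{2,V}$ by functions $Kg$, $g\in\Hs$. One may also require $Kg$ and $(Kg)'$ to agree with $u$ and $u'$ at finitely many given points of $V$.
\end{Proposition}

We recall three facts on Gaussian measures \cite{Bogachev}. Let $\mathsf E$ denote $C(B)$, $C_0(0,\infty)$ or $C_0(T\times(0,\infty))$, according to the context.
\begin{itemize}
\item By Fernique's theorem, $\Pb(\|\xi\|_{2,V}>y)\le Ce^{-cy^2}$. Every ball centered at $0$ has positive probability.
\item Let $\Omega$ be an event invariant under $Z\mapsto-Z$, on which $\mu+Kh+\sigma\xi\in\mathcal A$. The Cameron--Martin formula and $\cosh\ge1$ give
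\begin{equation}\label{eq:CM}
\Pb(X\in\mathcal A)\ge e^{-\|h\|^2/\sigma^2}\,\E\big[1_\Omega e^{-2\re\langle Z,h\rangle/\sigma}\big]\ge e^{-\|h\|^2/\sigma^2}\,\Pb(\Omega).
\end{equation}
\item For closed $\mathcal A\subset\mathsf E$, the Gaussian large deviation principle gives
\begin{equation}\label{eq:LD}
\limsup_{\sigma\to0}\sigma^2\log\Pb(X\in\mathcal A)\le-\inf\{\|h\|^2:\mu+Kh\in\mathcal A\}.
\end{equation}
\end{itemize}

\section{Definition of ridges and their costs}\label{sec:def}

Following \cite{LSW}, define the sets
\[
s_Y(t)=\arg\max_{s\in B}S_Y(t,s),\qquad s_f(t)=\arg\max_{s\in B}S_f(t,s).
\]
The choice $B=(0,\infty)$ gives the global ridge. A compact $B$ gives the ridge of one component, written $s_{Y,m}$ in \cite{LSW}. A maximizer is \emph{nondegenerate} if the second scale derivative of the squared modulus is negative there. Every scale is a maximizer of the zero function.

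Results at a fixed time use the first of the following conditions, and results on the whole curve use the second.

\begin{Assumption}\label{as:fixed}
$\mu(t,\cdot)$ is $C^2$ on $(0,\infty)$ and is not identically zero on $B$. If $B=(0,\infty)$, it tends to zero at both ends.
\end{Assumption}

\begin{Assumption}\label{as:time}
$B=(0,\infty)$, $\mu$ is $C^3$ in $(t,s)$, and $\mu\in C_0(T\times(0,\infty))$ for every $T$.
\end{Assumption}

\begin{Definition}
At a fixed time, the cost of a set $J\subset B$ is
\[
\Lambda(J)=\inf\{\|h\|^2:\ |\mu+Kh|\text{ attains its maximum over }B\text{ at a point of }J\}.
\]
We write $\Lambda(s)=\Lambda(\{s\})$. For a time interval $T$ and $B=(0,\infty)$, the cost of a jump is
\[
\Lj(T)=\inf\{\|h\|^2:\ |\mu+Kh|(t,\cdot)\text{ has at least two maximizers for some }t\in T\}.
\]
\end{Definition}

A perturbation $n$ of the signal corresponds to $h=\widehat n/(2\pi\sqrt p)$. Thus a cost is the least whitened energy needed to produce the stated effect.

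To obtain explicit estimates, let
\[
v_l^2=\int_0^\infty|\lambda^l\wpsi^{(l)}(s\lambda)|^2p(\lambda)d\lambda,\qquad
\rho=\int_0^\infty\lambda\,\overline{\wpsi'(s\lambda)}\,\wpsi(s\lambda)p(\lambda)d\lambda .
\]
These are the functions $\E|\xi^{(l)}(s)|^2$ and $\E[\xi'(s)\overline{\xi(s)}]$. Proposition \ref{prop:rich}(a) gives $|\rho|<v_0v_1$, so we may set
\[
\Delta=\sqrt{v_0^2v_1^2-(\im\rho)^2},\qquad\beta=\frac{\Delta-i\im\rho}{v_0^2},\qquad\mu_+=\mu'+\beta\mu,\qquad\mu_-=\mu'-\bar\beta\mu,
\]
and
\begin{equation}\label{eq:L0}
\Lambda_0(s)=\frac{v_0^2\,(|\mu_+|-|\mu_-|)^2}{4\Delta^2}.
\end{equation}
We call $J$ \emph{admissible} if it is a nonempty finite union of nondegenerate intervals that are closed in $B$.

\begin{Proposition}\label{prop:cost}
Suppose that Assumption \ref{as:fixed} holds.

\noindent(a) $\Lambda_0(s)=\min\{\|h\|^2:(|\mu+Kh|^2)'(s)=0\}$. Hence $\Lambda(s)\ge\Lambda_0(s)$ in the interior of $B$. Moreover, for all $r,s\in B$,
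\[
\sqrt{\Lambda(s)}\ge\frac{|\mu(r)|-|\mu(s)|}{v_0(r)+v_0(s)} .
\]

\noindent(b) If $J$ is admissible, then $\Lambda(J)$ is attained and
\[
\Lambda(J)<\Ln:=\inf\{\|h\|^2:\mu+Kh=0\text{ on }B\}\in(0,\infty].
\]
In particular, $\Lambda(J)>0$ if and only if $J\cap s_f=\emptyset$.
\end{Proposition}

\section{Main results}\label{sec:main}

\subsection{Local properties of ridge curves}

\begin{Theorem}\label{thm:structure}
Suppose that Assumption \ref{as:time} holds, and let $\sigma>0$. Almost surely there is a locally finite set $\mathcal T\subset\R$ with the following properties.

\noindent(a) For $t\notin\mathcal T$, $s_Y(t)$ is a single nondegenerate maximizer, and $s_Y$ is $C^1$ on $\R\setminus\mathcal T$.

\noindent(b) For $t\in\mathcal T$, $s_Y(t)$ consists of exactly two nondegenerate maximizers. They are the left and right limits of $s_Y$ at $t$.
\end{Theorem}

In particular, the nondegeneracy assumed in \cite[Corollary 2]{LSW} holds, and it holds at all times simultaneously.

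\subsection{Deviation of ridge points caused by noise}

Our principal result is the following replacement for \cite[Theorems 3 and 4]{LSW}.

\begin{Theorem}\label{thm:dev}
Fix $t$ and suppose that Assumption \ref{as:fixed} holds.

\noindent(a) For every $\sigma>0$, $s_Y$ is almost surely a single point, and its law has a density $q_\sigma$ in the interior of $B$. For every real number $\ell$ with $0\le\ell\le\Lambda(s)$,
\begin{equation}\label{eq:density}
q_\sigma(s)\le\frac{2}{\sigma^2\Delta}\Big(|\mu|+v_0(\sqrt\ell+2\sigma)\Big)\Big(|\mu''|+v_2(\sqrt\ell+2\sigma)\Big)e^{-\ell/\sigma^2},
\end{equation}
where all functions are evaluated at $s$. If $s$ is an endpoint of a compact $B$, then
\begin{equation}\label{eq:atom}
\Pb(s_Y=s)\le\frac{2\sqrt\pi}{\sigma v_0}\Big(|\mu|+v_0(\sqrt\ell+2\sigma)\Big)e^{-\ell/\sigma^2}.
\end{equation}

\noindent(b) For every admissible $J$ there is a constant $C$ such that, for all sufficiently small $\sigma$,
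\begin{equation}\label{eq:twosided}
e^{-C/\sigma}\,e^{-\Lambda(J)/\sigma^2}\le\Pb(s_Y\in J)\le C\sigma^{-2}e^{-\Lambda(J)/\sigma^2}.
\end{equation}

\noindent(c) Suppose also that $s\mapsto k_s\in\Hs$ and $\mu$ are real-analytic on $(0,\infty)$, and that $\mu(s)\to0$ as $s\to0$. Then $e^{-C/\sigma}$ in \eqref{eq:twosided} can be replaced by $\sigma^C$.
\end{Theorem}

For compact $B$, integrating (a) with $\ell=\Lambda(J)$ gives an explicit bound at every noise level. The lower bounds of Proposition \ref{prop:cost}(a) may also be used for $\ell$.

\begin{Example}
Part (c) applies to the Morse wavelets $\wpsi(\lambda)=\lambda^{b_1}e^{-\lambda^{b_2}}1_{\lambda>0}$, with $b_1\ge1$ and $b_2>0$, and to bounded continuous $f$. Indeed, $s\mapsto\wpsi(s\,\cdot)$ extends holomorphically to a sector, with values in the Sobolev space $H^1(\R)$. Elements of this space are bounded and have integrable inverse Fourier transforms.
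\end{Example}

\begin{Corollary}\label{cor:dev}
(a) Suppose that Assumption \ref{as:fixed} holds and that $s_f$ is a single point. Let $\varepsilon>0$ be any number for which $\{s\in B:|s-s_f|>\varepsilon\}$ is nonempty, and let $\Lambda_\varepsilon$ be the cost of the closure of this set in $B$. Then $0<\Lambda_\varepsilon<\infty$, and
\[
\log\Pb(|s_Y-s_f|>\varepsilon)=-\frac{\Lambda_\varepsilon}{\sigma^2}+O\Big(\frac1\sigma\Big),\qquad\sigma\to0 .
\]
Under the conditions of Theorem \ref{thm:dev}(c), the error is $O(\log(1/\sigma))$.

\noindent(b) Suppose that Assumption \ref{as:time} holds and that $s_f(t)$ is a single point for each $t\in T$. Let $\Lambda_{\varepsilon,t}$ be the cost of $\{s>0:|s-s_f(t)|\ge\varepsilon\}$ at time $t$. Then, for every $\varepsilon>0$,
\[
\lim_{\sigma\to0}\sigma^2\log\Pb\big(|s-s_f(t)|\ge\varepsilon\text{ for some }t\in T,\ s\in s_Y(t)\big)=-\inf_{t\in T}\Lambda_{\varepsilon,t}.
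\]
\end{Corollary}

Near the clean ridge we can compute the distribution itself. Let $I_0$ be the modified Bessel function, and let
\[
Q_1(a,b)=\int_b^\infty xe^{-(x^2+a^2)/2}I_0(ax)\,dx
\]
be the Marcum function. With $a_\pm=v_0|\mu_\pm|/(\sqrt2\,\sigma\Delta)$, define
\begin{equation}\label{eq:marcum}
\Pi_\sigma(s)=Q_1(a_+,a_-)-\frac{\Delta-\re\rho}{2\Delta}\,e^{-(a_+^2+a_-^2)/2}I_0(a_+a_-).
\end{equation}

\begin{Theorem}\label{thm:local}
Suppose that Assumption \ref{as:fixed} holds, and that $s_f$ is a single interior point of $B$ with $S_f''(s_f)<0$. There are $\varepsilon_0,c>0$ such that, uniformly in $0\le\varepsilon\le\varepsilon_0$ and $0<\sigma\le1$,
\begin{align*}
\Pb(s_Y>s_f+\varepsilon)&=\Pi_\sigma(s_f+\varepsilon)\,\big(1+O(e^{-c/\sigma^2})\big),\\
\Pb(s_Y<s_f-\varepsilon)&=\big(1-\Pi_\sigma(s_f-\varepsilon)\big)\big(1+O(e^{-c/\sigma^2})\big).
\end{align*}
Moreover, $\Lambda_\varepsilon=\min\{\Lambda_0(s_f-\varepsilon),\Lambda_0(s_f+\varepsilon)\}$ for $0<\varepsilon\le\varepsilon_0$.
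\end{Theorem}

Since $I_0(x)\sim e^x/\sqrt{2\pi x}$, for fixed small $\varepsilon>0$ each tail is asymptotic to a positive constant times $\sigma\exp(-\Lambda_0(s_f\pm\varepsilon)/\sigma^2)$.

\begin{Remark}[Comparison with {\cite[Theorem 4]{LSW}}]
In the setting of that theorem, let $L=\min_B|S_f''|$ and $w=\max_B\max\{|\mu'|v_0,|\mu|v_1\}$. As $\sigma\to0$, the coefficient of $\sigma^{-2}$ in its exponent is at most $L^2\varepsilon^2/(36w^2)$. If $(|\mu+Kh|^2)'$ vanishes at $s_f\pm\varepsilon$, then expanding the square gives
\[
L\varepsilon\le4w\|h\|+2v_0v_1\|h\|^2 .
\]
Hence $\Lambda_\varepsilon\ge(1+o(1))L^2\varepsilon^2/(16w^2)$ as $\varepsilon\to0$, which is larger by the factor $9/4$.

For $f(t)=A\cos(\omega t)$ and real $\wpsi$, formula \eqref{eq:L0} reduces near $s_f$ to
\[
\Lambda_0(s)=\frac{|\mu'|^2}{v_1^2}=\frac{A^2\omega^2\,\wpsi'(s\omega)^2}{4\int_0^\infty\lambda^2\wpsi'(s\lambda)^2p(\lambda)d\lambda}.
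\]
Here $L\le2|\mu\mu''|(s_f)$ and $w\ge(|\mu|v_1)(s_f)$, so the factor is at least $9$.
\end{Remark}

\subsection{Jumps of ridge curves}

Let $N_T$ be the number of jump times in $T$. Let $N_{T,V}$ count those jumps whose two ends both lie in $V$.

\begin{Theorem}\label{thm:jump}
Suppose that Assumption \ref{as:time} holds and that $T$ is nondegenerate. The cost $\Lj=\Lj(T)$ is finite. It is positive if $s_f(t)$ is a single nondegenerate maximizer for every $t\in T$.

\noindent(a) For every $V$ and every $\sigma>0$,
\[
\E N_{T,V}\le C|T|\Big(\frac{1+\sigma+\sqrt{\Lj}}{\sigma}\Big)^{14}e^{-\Lj/\sigma^2},
\]
where $C$ depends only on $\psi$, $p$, $V$ and the $C^3$ norm of $\mu$ on $T\times V$.

\noindent(b) The exponent is exact:
\[
\lim_{\sigma\to0}\sigma^2\log\Pb(N_T\ge1)=-\Lj .
\]
Also, for every $\eta>0$ there is a $V$ with $\liminf_{\sigma\to0}\sigma^2\log\E N_{T,V}\ge-\Lj-\eta$.
\end{Theorem}

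\subsection{The Kac--Rice formula and convexity for AWT}

We linearize the modulus by introducing the phase as a variable:
\[
G(t,\theta,s)=\re\big(e^{-i\theta}X(t,s)\big),\qquad\theta\in\R/2\pi\mathbb Z .
\]
Unless $X(t,\cdot)$ vanishes on $B$, the maximizers of $|X(t,\cdot)|$ correspond one-to-one to those of $G(t,\cdot,\cdot)$. The point $(\theta,s)$ is such a maximizer exactly when $X$ belongs to the closed convex set
\begin{equation}\label{eq:cone}
\Cc_{t,\theta,s}=\Big\{x\in\mathsf E:\ \re\big(e^{-i\theta}x(t,s)\big)\ge\sup_{r\in B}|x(t,r)|\Big\}.
\end{equation}
We write $\nabla G=(\partial_\theta G,\partial_sG)$.

The first lemma is a version of Bulinskaya's lemma; see \cite{AAL} for fields with $C^1$ paths. We need it for fields that are only Lipschitz in mean square.

\begin{Lemma}\label{lem:zeros}
Let $\mathcal O\subset\R^d$ be open, and let
\[
F(u)=F_0(u)+\sigma\big(\re\langle Z,g_j(u)\rangle\big)_{j\le d'},\qquad u\in\mathcal O,
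\]
have continuous paths. Suppose that $F_0$ and the $g_j$ are deterministic and locally Lipschitz, and that $g_1(u),\dots,g_{d'}(u)$ are linearly independent over $\R$ for each $u$. If $d'=d$, then almost surely $F$ is differentiable at each of its zeros, with invertible derivative. If $d'=d+1$, then almost surely $F$ has no zeros.
\end{Lemma}

Suppose that $d'=d$ and that $F$ also has $C^1$ paths. Let $\Cc_u$ be the set \eqref{eq:cone} attached to coordinates $(t,\theta,s)$ of $u$, where some of these may be fixed. The weighted Kac--Rice formula states that, for Borel $\mathcal A\subset\mathcal O$,
\begin{equation}\label{eq:rice}
\E\,\#\{u\in\mathcal A:F(u)=0,\ X\in\Cc_u\}=\int_{\mathcal A}p_{F(u)}(0)\,\E\big[|\det\partial_uF|\,1_{\Cc_u}(X)\,\big|\,F(u)=0\big]du .
\end{equation}
Here $p_{F(u)}$ is the density of $F(u)$. Theorem 6.4 of \cite{AW} gives this for compact $\mathcal A$, with a bounded continuous function of $(u,X)$ in place of the indicator. It requires Gaussian $C^1$ paths, nondegenerate marginals and almost surely no singular zeros, and the last condition is Lemma \ref{lem:zeros}. To obtain \eqref{eq:rice}, take the weights $(1-n(\sup_B|X(t,\cdot)|-G))_+$, let $n\to\infty$, and note that both sides are measures in $\mathcal A$.

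The next lemma extracts the exponential factor from \eqref{eq:rice}.

\begin{Lemma}\label{lem:tilt}
Let $F(x)\in\R^d$ be a real-linear function of finitely many values and derivatives of the path $x$, with $F(\xi)$ nondegenerate. Put $\xi^\circ=\xi-\E[\xi\mid F(\xi)]$. Let $\Cc\subset\mathsf E$ be closed and convex, and let $\ell\ge0$. Suppose that $\|h\|^2\ge\ell$ whenever $F(\mu+Kh)=0$ and $\mu+Kh\in\Cc$. Then for every $r<\sqrt\ell$ there is an $h$, with $\|h\|\ge r$ and $F(\mu+Kh)=0$, such that
\[
p_{F(X)}(0)\,\E\big[(\varphi1_\Cc)(X)\,\big|\,F(X)=0\big]\le\frac{e^{-\|h\|^2/\sigma^2}}{\sqrt{\det(2\pi\operatorname{Cov}F(X))}}\,\E\big[(\varphi1_\Cc)(\mu+Kh+\sigma\xi^\circ)\big]
\]
for all measurable $\varphi\ge0$.
\end{Lemma}

For lower bounds we need to hold the maximizer inside a given interval by a small perturbation.

\begin{Lemma}\label{lem:steer}
Fix $t$, and let $I$ be a nondegenerate interval closed in $B$. Let $x_*\in C^2(0,\infty)$ have maximum modulus over $B$ at $s_*\in I$, with $x_*(s_*)\ne0$. Then there are $V$, $g\in\Hs$ and $\eta>0$ with the following property. Suppose that $s_*$ maximizes $|\tilde x|$ over $B$, and that
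\[
\|\tilde x-x_*\|_{1,V}\le\eta,\qquad0<\delta\le\eta,\qquad\|u\|_{1,V}\le\eta\delta .
\]
Then every maximizer of $|\tilde x+\delta Kg+u|$ lies in $I$.
\end{Lemma}

The last lemma controls very small and very large scales.

\begin{Lemma}\label{lem:escape}
Let $B=(0,\infty)$, let $T$ be a compact interval or a point, and let $\mu\in C_0(T\times(0,\infty))$. Put $\Ln(T)=\inf\{\|h\|^2:(\mu+Kh)(t,\cdot)\equiv0\text{ for some }t\in T\}$. For every $\ell<\Ln(T)$ there is a $V$ such that
\[
\Pb\big(s_Y(t)\not\subset V\text{ for some }t\in T\big)\le e^{-\ell/\sigma^2}
\]
for all sufficiently small $\sigma$.
\end{Lemma}

\section{Conclusion}\label{sec:concl}

Deviations and jumps of the ridge are both governed by the least energy of a perturbation that produces them. This gives the exact exponent at every threshold and, near a nondegenerate clean ridge point, the distribution itself. It also gives a quantitative form of the observation in \cite{LSW} that jumps become more frequent at low signal-to-noise ratio.

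Some questions remain. For large thresholds we determine the probability only up to the factors in Theorem \ref{thm:dev}, and we do not claim that the powers of $\sigma$ there or in Theorem \ref{thm:jump} are optimal. The number of jumps is almost surely finite on the whole scale axis, but we prove finiteness of its mean only on compact ranges of scales. Finally, all our arguments use the Gaussian assumption.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:reg}}

Let $s$ range over a compact interval. By Assumption \ref{as:psi}, the partial derivatives of $e^{-it\lambda}\wpsi(s\lambda)$ in $(t,s)$ of order at most two are bounded uniformly in $\lambda$. Their Lipschitz constants are $O(1+\lambda)$, and that of the second $s$-derivative is $O(1)$. Assumption \ref{as:noise} gives
\[
\int_0^\infty\min\{1,(1+\lambda)^2\delta^2\}p(\lambda)d\lambda=O(\delta^\gamma).
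\]
Hence $k$ is $C^2$ with H\"older continuous second derivatives, and $\partial_s^2k$ is locally Lipschitz. Kolmogorov's criterion, applied to the mean-square derivatives, gives $C^2$ paths for $\xi$. The function $\lambda^3\wpsi'''(s\lambda)$ is bounded and locally continuous in measure as a function of $s$. Since $p\in L^1$, $\partial_s^3k$ is continuous in $s$.

Next, $|\wpsi(\lambda)|\le C\min\{\lambda,1/\lambda\}$ implies $\|k_{t,s}\|^2\le C\min\{s^\gamma,s^{-H}\}$. On $T\times[2^j,2^{j+1}]$, the map $k$ is Lipschitz in $(t,\log s)$ with constant $C2^{|j|}$. By Dudley's entropy bound, the expected supremum of $|\xi|$ on this set is at most $C2^{-c|j|}\sqrt{1+|j|}$. These bounds are summable over $j\in\mathbb Z$, so $\xi\in C_0(T\times(0,\infty))$.

Finally, $\{k_{t,s}:t\in T,\ s>0\}\cup\{0\}$ is compact in $\Hs$. Therefore $K$ maps weakly convergent sequences to uniformly convergent ones. Boundedness into $C^2(T\times V)$ follows from the regularity of $k$.\qed

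\subsection{Proof of Proposition \ref{prop:rich}}

Use the variable $x=\log s$, and put $\Psi(x)=\overline{\wpsi(e^x)}$. Let $\nu_0,\dots,\nu_3$ be finite complex measures on $\R$, the last three compactly supported. Suppose that the functional $\nu(u)=\sum_l\int\partial_x^lu\,d\nu_l$ annihilates every $Kg$. Since $p>0$,
\[
\sum_l\int\Psi^{(l)}(x+y)\,\nu_l(dx)=0\quad\text{for almost every }y .
\]
Taking Fourier transforms in $y$ gives
\[
\widehat\Psi(\omega)\sum_l(i\omega)^l\int e^{i\omega x}\nu_l(dx)=0 .
\]
The nonzero function $\Psi$ decays exponentially, so $\widehat\Psi$ is analytic and has isolated zeros. The continuous second factor therefore vanishes identically, and $\nu$ annihilates $C_c^\infty$.

Taking the $\nu_l$ to be combinations of point masses proves (a). By the Hahn--Banach theorem, $C_c^\infty(0,\infty)$ lies in the $\|\cdot\|_{2,V}$-closure of the range of $K$, and it is dense among the functions in (b). By (a), small errors in finitely many values and first derivatives can be removed by a small change of $g$.\qed

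\subsection{Proof of Proposition \ref{prop:cost}}

(a) For a function $x$, put $x_+=x'+\beta x$ and $x_-=x'-\bar\beta x$. Then
\begin{equation}\label{eq:pm}
|x_+|^2-|x_-|^2=2\re\beta\cdot(|x|^2)',\qquad\re\beta>0 .
\end{equation}
The choice of $\beta$ gives
\begin{equation}\label{eq:npm}
\E[\xi_+\overline{\xi_-}]=v_1^2-2i\beta\im\rho-\beta^2v_0^2=0,\qquad n_\pm^2:=\E|\xi_\pm|^2=\frac{2\Delta(\Delta\pm\re\rho)}{v_0^2}.
\end{equation}
Thus $h\mapsto(Kh)_\pm(s)$ are orthogonal functionals with norms $n_\pm$. The least value of $\|h\|^2$ that makes $|\mu_++(Kh)_+|$ and $|\mu_-+(Kh)_-|$ equal is
\[
\frac{(|\mu_+|-|\mu_-|)^2}{n_+^2+n_-^2}=\Lambda_0(s).
\]
The last inequality in (a) follows from $|Kh(r)|\le v_0(r)\|h\|$.

(b) By Proposition \ref{prop:rich}(b), there is a nonempty open set of $g\in\Hs$ for which $Kg\not\equiv0$ on $B$ and all maximizers of $|Kg|$ lie in the interior of $J$. Large multiples of such a $g$ show that $\Lambda(J)<\infty$.

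Suppose that $\Ln<\infty$, and let $h_0\ne0$ attain it. Choose $g$ in the open set with $\langle h_0,g\rangle\ne0$. For a suitable small $z\in\C$ we have $\|h_0+zg\|<\|h_0\|$, while $\mu+K(h_0+zg)=zKg$ on $B$. Hence $\Lambda(J)<\Ln$.

A minimizing sequence $h_n$ has a subsequence converging weakly to some $h_*$, and along it $Kh_n\to Kh_*$ uniformly. Since $\|h_*\|^2<\Ln$, the function $\mu+Kh_*$ is not zero on $B$. The maximizers therefore remain in a compact set, and any limit of those in $J$ maximizes $|\mu+Kh_*|$. So $h_*$ attains $\Lambda(J)$.\qed

\subsection{Proof of Theorem \ref{thm:structure}}

All the fields below satisfy the hypotheses of Lemma \ref{lem:zeros}, by Propositions \ref{prop:reg} and \ref{prop:rich}(a).

{\it Step 1: the ridge stays in a compact set.} The field $t\mapsto X(t,1)\in\R^2$ has no zeros. Hence $\max_s|X(t,s)|$ is positive for all $t$. Since $X\in C_0(T\times(0,\infty))$, the sets $s_Y(t)$, $t\in T$, lie in a common compact subset of $(0,\infty)$.

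{\it Step 2: no maximizer is degenerate.} For $u=(t,\theta,\kappa,s)$, let
\[
U(r)=e^{-i(\theta+\kappa(r-s))}X(t,r),\qquad F(u)=\big(\im U,\ \re U',\ \im U',\ \re U''\big)(s).
\]
Suppose that $s$ is a degenerate maximizer at time $t$, and put $R=|X(t,s)|>0$. Choose $\theta=\arg X(t,s)$ and $\kappa=\im(X'/X)(t,s)$. Then $U(s)=R$, $U'(s)=0$ and $0=S_Y''=2R\re U''(s)$. Thus $F(u)=0$. By Lemma \ref{lem:zeros}, $F$ is differentiable at $u$ with invertible derivative.

The function $U$ does not change along the line $(t,\theta+\kappa v,\kappa,s+v)$, $v\in\R$. The derivative of $F$ along this line is therefore $(0,0,\im U''(s),z)$, where $z$ is the derivative of $\re U''$ at $s$. Now
\[
\re U(s+v)=R+zv^3/6+o(|v|^3)\le R,
\]
which forces $z=0$. On the other hand, $\partial_\kappa F(u)=(0,0,-R,0)$. These two derivatives are parallel, contradicting invertibility.

{\it Step 3: ties are simple.} Write $G_j=G(t,\theta_j,s_j)$, with distinct $s_j$. Three maximizers would give a zero of
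\[
(G_2-G_1,\ G_3-G_1,\ \nabla G_1,\ \nabla G_2,\ \nabla G_3).
\]
This field has eight components and seven variables, so it has no zeros. Two maximizers give a zero of
\begin{equation}\label{eq:tie}
F(t,\theta_1,s_1,\theta_2,s_2)=(G_2-G_1,\ \nabla G_1,\ \nabla G_2).
\end{equation}
At such a zero the Jacobian matrix is block triangular, and
\begin{equation}\label{eq:jac}
|\det\partial F|=|\partial_tG_2-\partial_tG_1|\,|\det\nabla^2G_1|\,|\det\nabla^2G_2| .
\end{equation}
Lemma \ref{lem:zeros} gives $\partial_tG_1\ne\partial_tG_2$. Since $\partial_tS_Y(t,s_j)=2R\,\partial_tG_j$, the two peak heights have different time derivatives.

{\it Step 4: conclusion.} Fix any $t_0$. By Step 1 and continuity, for $t$ near $t_0$ all maximizers lie near the one or two maximizers at $t_0$. By Step 2 and the implicit function theorem, each of these continues as a $C^1$ curve, which is locally the only critical point of $S_Y(t,\cdot)$. If there is one curve, it is the ridge near $t_0$. If there are two, Step 3 shows that the difference of their heights changes sign at $t_0$ and has no other zero nearby. The set of ties is therefore locally finite, and (a) and (b) follow.\qed

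\subsection{Proof of Theorem \ref{thm:dev}}

{\it Step 1: the density.} The increments of $G$ between distinct points $(\theta,s)$ have positive variance. A continuous Gaussian process on a $\sigma$-compact metric space with this property almost surely has at most one maximizer \cite[Lemma 2.6]{KP}; see also \cite[Theorem 1]{LSW}. Formula \eqref{eq:rice} with $F=\nabla G$ now gives
\[
q_\sigma(s)=\int_0^{2\pi}p_{\nabla G}(0)\,\E\big[|\det\nabla^2G|\,1_{\Cc_{t,\theta,s}}(X)\,\big|\,\nabla G=0\big]d\theta .
\]
On $\Cc_{t,\theta,s}$ the Hessian is negative semidefinite, so
\[
|\det\nabla^2G|\le|\partial_\theta^2G|\,|\partial_s^2G|\le|X(s)|\,|X''(s)| .
\]
The components of $\nabla G$ have variances $\sigma^2v_0^2/2$ and $\sigma^2v_1^2/2$, and covariance $-\sigma^2\im\rho/2$. Hence $\sqrt{\det(2\pi\operatorname{Cov}\nabla G)}=\pi\sigma^2\Delta$.

Apply Lemma \ref{lem:tilt}, whose hypothesis holds because $\ell\le\Lambda(s)$. Conditioning does not increase variances. By the Cauchy--Schwarz inequality, the integrand is therefore at most
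\[
\frac{P(\|h\|)e^{-\|h\|^2/\sigma^2}}{\pi\sigma^2\Delta},\qquad P(y)=\big(|\mu|+v_0(y+\sigma)\big)\big(|\mu''|+v_2(y+\sigma)\big),
\]
with $\|h\|\ge r$. We have $P'/P\le2/(y+\sigma)$, so $P(y)e^{-y^2/\sigma^2}$ is nonincreasing for $y\ge\sigma$. Its supremum over $y\ge y_0\ge0$ is thus at most $P(y_0+\sigma)e^{-y_0^2/\sigma^2}$. Letting $r\uparrow\sqrt\ell$ and integrating in $\theta$ gives \eqref{eq:density}.

At an endpoint $s$, use $F=\partial_\theta G(\theta,s)$ as a function of $\theta$ alone. Then $|\partial_\theta F|\le|X(s)|$ and $\sqrt{2\pi\operatorname{Var}F}=\sqrt\pi\,\sigma v_0$. The same argument gives \eqref{eq:atom}.

{\it Step 2: the upper bound in (b).} For compact $B$, integrate (a) over $J$ with $\ell=\Lambda(J)$. For $B=(0,\infty)$, we have $\Lambda(J)<\Ln$ by Proposition \ref{prop:cost}(b). Lemma \ref{lem:escape} gives a $V$ with $\Pb(s_Y\notin V)\le e^{-\Lambda(J)/\sigma^2}$ for small $\sigma$. It remains to integrate (a) over $J\cap V$.

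{\it Step 3: the lower bound in (b).} Let $h_*$ attain $\Lambda(J)$. The function $x_*=\mu+Kh_*$ is not zero on $B$, and has a maximizer $s_*$ in one of the intervals $I$ forming $J$. Take $V,g,\eta$ from Lemma \ref{lem:steer}.

Choose $C_1$ so that $\Omega=\{\|\xi\|_{1,V}\le\eta C_1\}$ has probability at least $1/2$, and put $\delta=C_1\sigma$. For small $\sigma$, on $\Omega$, the lemma applies with $\tilde x=x_*$ and $u=\sigma\xi$. By \eqref{eq:CM},
\[
\Pb(s_Y\in J)\ge\tfrac12\exp\big(-\|h_*+C_1\sigma g\|^2/\sigma^2\big)\ge e^{-\Lambda(J)/\sigma^2-C/\sigma}.
\]

{\it Step 4: the analytic case.} Now $|x_*|^2$ is real-analytic on $(0,\infty)$. It is nonconstant, because it is nonzero and tends to $0$ as $s\to0$. Hence it has finitely many maximizers $r_i$ in $B$. There are $n\ge1$ and $c>0$ such that
\[
|x_*(r)|\le|x_*(s_*)|-c|r-r_i|^n\quad\text{for }r\in B\text{ near }r_i .
\]
Let $\mathcal L$ be the complex span of the vectors $\partial_s^lk_{r_i}$, $l<n$. Decompose $\xi=\xi_0+\xi_1$ according to $\Hs=\mathcal L\oplus\mathcal L^\perp$. The two parts are independent and smooth, and $\xi_1$ vanishes to order $n$ at each $r_i$.

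Let $V'\supset V$ contain every $r_i$ in its interior. For a large fixed $C_1$, the symmetric event
\[
\Omega=\{\|\xi_0\|_{1,V}\le\eta\sigma,\ \|\xi_1\|_{n,V'}\le C_1\}
\]
has probability at least $c'\sigma^{2\dim\mathcal L}$. On $\Omega$ we have $|\sigma\xi_1(r)|\le C\sigma|r-r_i|^n$ near $r_i$, and $|\sigma\xi_1|\le C_1\sigma$ on $B$. So, for small $\sigma$, the point $s_*$ still maximizes the modulus of $\tilde x=x_*+\sigma\xi_1$. Lemma \ref{lem:steer} applies with $\delta=\sigma^2$ and $u=\sigma\xi_0$. By \eqref{eq:CM},
\[
\Pb(s_Y\in J)\ge c'\sigma^{2\dim\mathcal L}\exp\big(-\|h_*+\sigma^2g\|^2/\sigma^2\big)\ge\sigma^Ce^{-\Lambda(J)/\sigma^2}.\qed
\]

\subsection{Proof of Corollary \ref{cor:dev}}

(a) The closure is admissible and does not contain $s_f$. It differs from the original set by at most two interior points of $B$, which have probability zero. Apply Theorem \ref{thm:dev} and Proposition \ref{prop:cost}(b).

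(b) The lower bound follows from Theorem \ref{thm:dev}(b) at each fixed time. For the upper bound, note that $s_f$ is continuous on $T$, since it is unique. The set of paths having the stated deviation is closed in $C_0(T\times(0,\infty))$. Indeed, along a convergent sequence of such paths and times, either the limiting time slice is zero, or the maximizers stay in a compact set and have a deviating limit. Now apply \eqref{eq:LD}.\qed

\subsection{Proof of Theorem \ref{thm:local}}

There are an interval $V\subset B$ around $s_f$ and $\eta>0$ with the following property. If $\|x-\mu\|_{2,V}\le\eta$, then $(|x|^2)''<0$ on $V$ and every maximizer of $|x|$ is interior to $V$. By Fernique's theorem, $X$ satisfies this condition outside an event of probability $Ce^{-c_0/\sigma^2}$. Hence, for $s\in V$,
\begin{equation}\label{eq:compare}
|\Pb(s_Y>s)-\Pb(S_Y'(s)>0)|\le Ce^{-c_0/\sigma^2}.
\end{equation}

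Choose $g$ with $Kg(s_f)=0$, $\re(\bar\mu\,(Kg)')(s_f)>0$ and $\|g\|^2\le c_0/2$. There are $\varepsilon_0,\eta'>0$ such that $(|\mu+Kg+u|^2)'(s)>0$ whenever $|s-s_f|\le\varepsilon_0$ and $\|u\|_{1,V}\le\eta'$. For these $s$ and $\sigma\le1$, \eqref{eq:CM} gives
\[
\Pb(S_Y'(s)>0)\ge e^{-c_0/(2\sigma^2)}\,\Pb(\|\xi\|_{1,V}\le\eta').
\]
So \eqref{eq:compare} is a relative error of order $e^{-c_0/(2\sigma^2)}$. The left tail is treated in the same way with $-g$.

By \eqref{eq:pm} and \eqref{eq:npm}, $\{S_Y'(s)>0\}=\{|X_+|>|X_-|\}$. Here $X_\pm$ are independent circular Gaussian variables with means $\mu_\pm$ and variances $\sigma^2n_\pm^2$. For such variables, Stein's formula \cite{Stein} states that
\[
\Pb(|X_+|>|X_-|)=Q_1(a_+,a_-)-\frac{n_-^2}{n_+^2+n_-^2}e^{-(a_+^2+a_-^2)/2}I_0(a_+a_-),\qquad a_\pm^2=\frac{2|\mu_\pm|^2}{\sigma^2(n_+^2+n_-^2)} .
\]
By \eqref{eq:npm}, this is $\Pi_\sigma(s)$.

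It remains to compute $\Lambda_\varepsilon$. Since $\Lambda_0$ is continuous and $\Lambda_0(s_f)=0$, we may reduce $\varepsilon_0$ so that $\|h\|^2\le\Lambda_0(s_f\pm\varepsilon)$ implies $\|Kh\|_{2,V}\le\eta$. Let $s=s_f+\varepsilon$. The minimizer in Proposition \ref{prop:cost}(a) then makes $s$ the global maximizer, so $\Lambda(B\cap[s,\infty))\le\Lambda_0(s)$.

Conversely, suppose that $\|h\|^2\le\Lambda_0(s)$ and that $|\mu+Kh|$ has a maximizer in $[s,\infty)$. By concavity $(|\mu+Kh|^2)'(s)\ge0$, whereas $S_f'(s)<0$. So the derivative vanishes for some $\tau h$ with $0<\tau\le1$, and $\|h\|^2\ge\Lambda_0(s)$. The left side is identical.\qed

\subsection{Proof of Theorem \ref{thm:jump}}

We use the following consequence of Taylor's formula, where $B=(0,\infty)$.
\begin{quote}
$(*)$ Let a real $C^2$ function vanish at both ends and have exactly two maximizers, both interior to $V$ and with negative second derivative. Suppose that a second function is sufficiently close to it in $\|\cdot\|_{2,V}$, and has two critical points of equal height sufficiently near these maximizers. Then those critical points are its only maximizers, and its second derivative is negative there.
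\end{quote}
For $s_1<s_2$, call $\chi\in C_c^\infty(0,\infty)$ a \emph{double bump} if $0\le\chi\le1$, $\chi=1$ exactly at $s_1,s_2$, and $\chi''(s_j)<0$.

Fix $t\in T$. Approximate $\chi-\mu(t,\cdot)$ by Proposition \ref{prop:rich}(b), matching values and first derivatives at $s_1,s_2$. Then $(*)$ shows that $\Lj<\infty$.

If $\Lj=0$, there are $h_n\to0$ producing two maximizers at times $t_n\to t$. Suppose that $s_f(t)$ is a single nondegenerate maximizer. Then both maximizers converge to it, which contradicts strict concavity nearby. This proves the assertion on positivity.

\medskip
\noindent{\it Proof of (a).} Apply \eqref{eq:rice} to the field \eqref{eq:tie}, with $t\in T$, $s_1<s_2$ in $V$, and the set $\Cc_{t,\theta_1,s_1}$. The issue is integrability as $s_2-s_1\to0$. Write
\[
\delta=s_2-s_1,\qquad\theta_2=\theta_1+\kappa\delta\quad(|\kappa\delta|\le\pi),\qquad e(r)=e^{-i(\theta_1+\kappa(r-s_1))},\qquad U=e\,X(t,\cdot).
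\]
Square brackets denote divided differences in scale. For the nodes $(z_0,z_1,z_2,z_3)=(s_1,s_2,s_1,s_2)$, put
\[
a_j=X[z_0,\dots,z_j],\qquad y_j=U[z_0,\dots,z_j],\qquad0\le j\le3 .
\]
Constants below have the dependence stated in the theorem. They are uniform in $t$ because the noise is stationary.

{\it Step 1: the covariance.} The components of $F$ are related by a linear map of determinant $\pm1$ to
\[
\im U(s_1),\quad\im U(s_2),\quad\re U(s_2)-\re U(s_1),\quad\re U'(s_1),\quad\re U'(s_2).
\]
Newton's interpolation formula gives
\[
U(s_2)=y_0+\delta y_1,\qquad U'(s_1)=y_1-\delta y_2,\qquad U'(s_2)=y_1+\delta y_2+\delta^2y_3 .
\]
Thus $F$ is the image of $(\im y_0,\re y_1,\im y_1,\re y_2,\re y_3)$ under a linear map of determinant $\pm\delta^5$.

The vectors $k[z_0,\dots,z_j]$, $j\le3$, depend continuously on $s_1\le s_2$, including the diagonal, because $k$ is $C^3$ in $s$. They are linearly independent by Proposition \ref{prop:rich}(a). By compactness, the covariance matrix of $(a_0,\dots,a_3)$ is at least $c\sigma^2$ times the identity.

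By the Leibniz rule, $y_j$ equals $e(z_j)a_j$ plus a linear combination of $a_0,\dots,a_{j-1}$. So, given $y_0,\dots,y_{j-1}$, it is circular Gaussian with variance at least $c\sigma^2$, whatever the value of $\kappa$. Multiplying conditional variances yields
\begin{equation}\label{eq:cov}
\sqrt{\det\operatorname{Cov}F}\ge c\,\sigma^5\delta^5 .
\end{equation}

{\it Step 2: the Jacobian.} Suppose that $F=0$ and $X\in\Cc_{t,\theta_1,s_1}$. Put
\begin{gather*}
R=\sup_s|X(t,s)|,\qquad b=\sum_{j=1}^2|X[s_1,s_2,s_1,s_2,s_j]|,\\
Q=\sum_{j=0}^3|a_j|+|\partial_tX(t,s_1)|+|(\partial_tX)[s_1,s_2]| .
\end{gather*}
Then $y_0=R$ and $y_1=\re y_2=\re y_3=0$. Hence $\re U''(s_j)=2\delta^2\re U[s_1,s_2,s_1,s_2,s_j]$. A divided difference of $e$ of order $n$ has modulus at most $|\kappa|^n$, so the Leibniz rule gives
\[
|\re U''(s_j)|\le2\delta^2(1+|\kappa|)^4(Q+b).
\]
The matrix $\nabla^2G_j$ is negative semidefinite. In the basis $(1,0)$, $(\kappa,1)$, which has determinant one, its diagonal entries are $-R$ and $\re U''(s_j)$. Therefore $|\det\nabla^2G_j|\le R|\re U''(s_j)|$. Also $|\partial_tG_2-\partial_tG_1|\le\delta(1+|\kappa|)Q$. By \eqref{eq:jac},
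\[
|\det\partial F|\le4\delta^5(1+|\kappa|)^9R^2Q(Q+b)^2 .
\]
Since $X(t,s_2)=e^{i\kappa\delta}X(t,s_1)$, we have $|a_1|=R|e^{i\kappa\delta}-1|/\delta\ge2R|\kappa|/\pi$. As $R=|a_0|\le Q$, this gives $1+|\kappa|\le3Q/R$ when $R>0$. Consequently,
\begin{equation}\label{eq:jacbound}
|\det\partial F|\le C\delta^5(1+|\kappa|)^{-2}\,R^{-9}Q^{12}(Q+b)^2 .
\end{equation}

{\it Step 3: moments after the shift.} Lemma \ref{lem:tilt} applies with $\ell=\Lj$. We must estimate the right side of \eqref{eq:jacbound} for the path $\mu+Kh+\sigma\xi^\circ$. Put $y=1+\sigma+\|h\|$ and
\[
\mathfrak b(t,s_1,s_2)=\sum_{j=1}^2\big(|\mu[s_1,s_2,s_1,s_2,s_j]|+\|k[s_1,s_2,s_1,s_2,s_j]\|\big).
\]
Gaussian moment bounds show that every fixed $L^n$ norm of $Q$ is at most $C_ny$, and that of $b$ is at most $C_ny\mathfrak b$.

To bound $R$ from below, fix ten scales $r_i\notin V$. Let $\mathcal L$ be the complex span of the four vectors $k[z_0,\dots,z_j]$. Conditioning on $F$ does not affect the component of $Z$ in $\mathcal L^\perp$. By Proposition \ref{prop:rich}(a) and compactness, the projections of the $k_{t,r_i}$ on $\mathcal L^\perp$ have a uniformly positive definite Gram matrix. The values of the path at the $r_i$ thus have a joint density on $\C^{10}$ bounded by $C\sigma^{-20}$. It follows that
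\[
\Pb(R\le\tau)\le C(\tau/\sigma)^{20},\qquad\E R^{-18}\le C\sigma^{-18},
\]
uniformly in $h$. By H\"older's inequality,
\[
\E\big[R^{-9}Q^{12}(Q+b)^2\big]\le C\sigma^{-9}y^{14}(1+\mathfrak b^2).
\]
For $x\ge x_0\ge0$ we have $e^{-x^2/\sigma^2}\le e^{-x_0^2/\sigma^2}e^{-(x-x_0)^2/\sigma^2}$, and hence
\[
(1+\sigma+x)^{14}e^{-x^2/\sigma^2}\le C(1+\sigma+x_0)^{14}e^{-x_0^2/\sigma^2}.
\]
Combine these estimates with \eqref{eq:cov} and \eqref{eq:jacbound}, and let $r\uparrow\sqrt{\Lj}$ in Lemma \ref{lem:tilt}. Using $d\theta_2=\delta\,d\kappa$ and integrating in $\kappa$ and $\theta_1$, we obtain
\begin{equation}\label{eq:almost}
\E N_{T,V}\le C\Big(\frac{1+\sigma+\sqrt{\Lj}}{\sigma}\Big)^{14}e^{-\Lj/\sigma^2}\int_T\iint_{\substack{s_1,s_2\in V\\s_1<s_2}}\delta\,(1+\mathfrak b^2)\,ds_1ds_2\,dt .
\end{equation}

{\it Step 4: integration near the diagonal.} The quantity $\mathfrak b$ involves divided differences of order four, while only three derivatives are available. The factor $\delta$ compensates for this exactly.

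Let $\varphi$ be a $C^3$ function on $V$ with values in a Hilbert space. Extend it to a compactly supported $C^3$ function on $\R$ with comparable norm. For $z\in\{0,\delta\}$, the map
\[
\varphi\mapsto\varphi[s,s,s+\delta,s+\delta,s+z]
\]
is a Fourier multiplier in $s$. Its symbol is bounded by $\omega^4$, by the Hermite--Genocchi formula. It is also bounded by $C\omega^2/\delta^2$, since this divided difference is $\delta^{-2}$ times a fixed combination of second-order ones. Now
\[
\int_0^\infty\delta\min\{\omega^8,\omega^4\delta^{-4}\}\,d\delta=\omega^6 .
\]
By Plancherel's theorem,
\[
\int_0^\infty\!\!\int_\R\delta\,\|\varphi[s,s,s+\delta,s+\delta,s+z]\|^2\,ds\,d\delta\le C\int_\R\|\varphi'''\|^2 .
\]
Apply this to $\mu(t,\cdot)$ and to $k_{t,\cdot}$. The integral in \eqref{eq:almost} is at most $C|T|$, which proves (a).

\medskip
\noindent{\it Proof of (b).} A zero time slice has more than one maximizer, so $\Ln(T)\ge\Lj$. Moreover,
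\[
\Pb(N_T\ge1)\le\E N_{T,V}+\Pb\big(s_Y(t)\not\subset V\text{ for some }t\in T\big).
\]
The upper bound follows from (a) and Lemma \ref{lem:escape}.

For the lower bound, let $x=\mu+Kh$ have maximizers $s_1<s_2$ at a time $t_0\in T$. We make arbitrarily small changes of $h$ in $\Hs$ so that all paths near $x$ jump. Until Step 3, functions are evaluated at $t_0$.

{\it Step 1: isolate two nondegenerate peaks.} Take a double bump $\chi$ for $s_1,s_2$, and let $V$ contain its support in the interior. If $x\not\equiv0$, choose $Kg$ close to $\chi x$ in $\|\cdot\|_{2,V}$, with the same values and first derivatives at $s_1,s_2$. Then
\[
|x+\delta Kg|^2=|x|^2+\delta P,\qquad P=2\re(\bar xKg)+\delta|Kg|^2 .
\]
For small $\delta>0$, $P$ is close to $2\chi|x|^2$ and has critical points of equal height at $s_1,s_2$. By $(*)$, these are the only maximizers of $P$, and $P''(s_j)<0$. They are therefore the only maximizers of $|x+\delta Kg|$, and they are nondegenerate. If $x\equiv0$, approximate $\chi$ itself instead. We may thus assume that $x$ has exactly two maximizers, both nondegenerate.

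{\it Step 2: make the heights cross.} For $\zeta=(\theta_1,s_1,\theta_2,s_2)$, let $F_\zeta$ be the real-linear functional \eqref{eq:tie} at time $t_0$, and put $A_\zeta g=F_\zeta(Kg)$. The operator $A_\zeta$ is onto $\R^5$ and continuous in $\zeta$. We claim that $\partial_tG_2-\partial_tG_1$ does not vanish identically on $K(\ker A_\zeta)$ for a dense set of $\zeta$.

Write
\[
w_s=\partial_tk_{t_0,s},\qquad\mathcal E_s=\C k_s+\C k_s',\qquad\mathcal L_s=\C k_s+\R k_s' .
\]
If the claim fails, then on an open set of $\zeta$,
\[
e^{i\theta_2}w_{s_2}-e^{i\theta_1}w_{s_1}\in e^{i\theta_1}\mathcal L_{s_1}+\mathcal E_{s_2}.
\]
Comparing two values of $\theta_2$ gives $w_{s_2}\in\mathcal E_{s_1}+\mathcal E_{s_2}$. The spaces $\mathcal E_s$ at distinct scales are independent, so comparing two values of $s_1$ gives $w_{s_2}\in\mathcal E_{s_2}$. Then $w_{s_1}\in\mathcal L_{s_1}+\mathcal E_{s_2}$, and comparing two values of $s_2$ gives $w_{s_1}\in\mathcal L_{s_1}$. In other words,
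\[
-i\lambda\wpsi(s_1\lambda)=\alpha\wpsi(s_1\lambda)+c\lambda\wpsi'(s_1\lambda),\qquad\lambda>0,
\]
for some $\alpha\in\C$ and $c\in\R$. If $c=0$, this forces $\wpsi=0$. If $c\ne0$, multiply by $\overline{\wpsi(s_1\lambda)}$ and take real parts. The resulting differential equation shows that $|\wpsi|^2$ is a multiple of a power of $\lambda$. It vanishes at both ends, so again $\wpsi=0$. This contradiction proves the claim.

Choose $\zeta$ from the dense set, close to the phases and locations of the two peaks. A small change of $h$ achieves $F_\zeta(x)=0$. A further small change within $\ker A_\zeta$ achieves $\partial_tG_2\ne\partial_tG_1$. By $(*)$, the function $|x(t_0,\cdot)|$ still has exactly two nondegenerate maximizers, now at the scales given by $\zeta$.

{\it Step 3: force a jump.} Fix a scale $\bar s$ between the peaks, and define
\[
\Gamma_x(t)=\max_{s\ge\bar s}|x(t,s)|-\max_{s\le\bar s}|x(t,s)| .
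\]
Then $\Gamma_x(t_0)=0$, and its derivative at $t_0$ is $\partial_tG_2-\partial_tG_1\ne0$. Choose $t_1\in T$ near $t_0$ such that $\Gamma_x(t_1)\ne0$ and $\bar s$ is not a maximizer at any time between $t_0$ and $t_1$. By one more small change of $h$, which raises one peak relative to the other at time $t_0$, we arrange that $\Gamma_x(t_0)\Gamma_x(t_1)<0$.

These strict conditions persist on a ball of some radius $\eta'>0$ around $x$ in $C_0(T\times(0,\infty))$. Every path in the ball has, at some time between $t_0$ and $t_1$, maximizers on both sides of $\bar s$. If $\eta'$ is small, these lie in a fixed compact interval $V$. By Theorem \ref{thm:structure} and \eqref{eq:CM},
\[
\Pb(N_{T,V}\ge1)\ge e^{-\|h\|^2/\sigma^2}\,\Pb\Big(\sigma\sup_{T\times(0,\infty)}|\xi|<\eta'\Big).
\]
The last probability tends to one, and $\|h\|^2$ can be taken arbitrarily close to $\Lj$. Both lower bounds in (b) follow.\qed

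\subsection{Proof of Lemma \ref{lem:zeros}}

Let $d'=d$. It suffices to work in a small ball around a point $u_0$. Let $e_1,\dots,e_d$ be a real orthonormal basis of the real span of the $g_j(u_0)$, and put $a=(\re\langle Z,e_j\rangle)_{j\le d}$. Then
\[
F(u)=F^\circ(u)+M(u)a,
\]
where $F^\circ$ is independent of $a$. The deterministic matrix $M$ is Lipschitz, with Lipschitz inverse, on a small ball.

Gaussian moment bounds give $\E|F^\circ(u)-F^\circ(u')|^{2d}\le C|u-u'|^{2d}$. By Fatou's lemma, almost surely the difference quotients of $F^\circ$ in each coordinate are bounded in $L^{2d}_{\rm loc}$ along a sequence. Hence $\Gamma=-M^{-1}F^\circ$ is continuous and lies in the Sobolev space $W^{1,2d}_{\rm loc}$.

A continuous map from an open subset of $\R^d$ to $\R^d$ in $W^{1,q}_{\rm loc}$, with $q>d$, is differentiable almost everywhere \cite{EG}. It also satisfies $|\Gamma(\mathcal N)|\le\int_{\mathcal N}|\det\partial\Gamma|$ for measurable $\mathcal N$ \cite{MM}. Let $\mathcal N$ be the set where $\Gamma$ is not differentiable or has singular derivative. Then $\Gamma(\mathcal N)$ is Lebesgue null. Since $a$ has a density and is independent of $\Gamma$, almost surely $a\notin\Gamma(\mathcal N)$.

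Finally, $F=M(a-\Gamma)$. Every zero of $F$ therefore lies outside $\mathcal N$, and there $F$ has the invertible derivative $-M\partial\Gamma$.

If $d'=d+1$, add a variable on which $F$ does not depend. Any zero would then have singular derivative.\qed

\subsection{Proof of Lemma \ref{lem:tilt}}

Regard $\Hs$ as a real Hilbert space, and put $Ah=F(Kh)$. Let $h_0\perp\ker A$ solve $F(\mu+Kh_0)=0$. Then
\[
p_{F(X)}(0)=\frac{e^{-\|h_0\|^2/\sigma^2}}{\sqrt{\det(2\pi\operatorname{Cov}F(X))}},
\]
and the conditional law of $X$ is that of $\mu+Kh_0+\sigma\xi^\circ$. If $\|h_0\|\ge r$, take $h=h_0$.

Otherwise let $\tau=(r^2-\|h_0\|^2)^{1/2}$. The compact convex set
\[
\{\mu+Kh_0+Kg:\ g\in\ker A,\ \|g\|\le\tau\}
\]
is disjoint from $\Cc$. By strict separation, there is a continuous real-linear functional $L$ on $\mathsf E$ such that
\[
L(x-\mu-Kh_0)>\tau\|e\|\quad\text{for all }x\in\Cc .
\]
Here $e\in\ker A$ is determined by $L(Kg)=\re\langle g,e\rangle$ for $g\in\ker A$, and $L(\xi^\circ)=\re\langle Z,e\rangle$ almost surely. If $e=0$, the conditional probability of $\Cc$ is zero, and any $h$ with $\|h\|\ge r$ and $F(\mu+Kh)=0$ will do.

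If $e\ne0$, put $h_1=\tau e/\|e\|$ and $h=h_0+h_1$, so that $\|h\|=r$. The Cameron--Martin formula gives
\[
\E\big[(\varphi1_\Cc)(\mu+Kh_0+\sigma\xi^\circ)\big]=e^{-\tau^2/\sigma^2}\,\E\big[(\varphi1_\Cc)(\mu+Kh+\sigma\xi^\circ)\,e^{-2\re\langle Z,h_1\rangle/\sigma}\big].
\]
When $\mu+Kh+\sigma\xi^\circ\in\Cc$, the separation inequality says that $\re\langle Z,h_1\rangle>0$. The last exponential is then less than one, and the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:steer}}

Choose $V$ around $s_*$ on which $x_*$ does not vanish. We choose a real smooth function $\chi$, supported in the interior of $V$, with $\chi(s_*)>0$. If $s_*$ is interior to $I$ relative to $B$, we require $\chi=0$ on $B\setminus I$. Otherwise $s_*$ is an endpoint of $I$, say the left one. In that case we require $\chi'(s_*)>0$, $\chi(r)<\chi(s_*)$ for $r<s_*$, and $\chi=0$ to the right of $I$.

In both cases, every real function $P$ sufficiently close to $\chi$ in $\|\cdot\|_{1,V}$ satisfies
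\begin{equation}\label{eq:P}
P(r)<P(s_*)\quad\text{for all }r\in B\setminus I .
\end{equation}
By Proposition \ref{prop:rich}(b), applied to $\chi/(2\bar x_*)$, we can choose $g$ so that $2\re(\bar x_*Kg)$ is as close to $\chi$ as we wish. Write
\[
|\tilde x+\delta Kg+u|^2=|\tilde x|^2+\delta P,\qquad P=2\re\big(\overline{\tilde x}\,(Kg+u/\delta)\big)+\delta|Kg+u/\delta|^2 .
\]
Then $\|P-2\re(\bar x_*Kg)\|_{1,V}=O(\eta)$, so \eqref{eq:P} holds for small $\eta$. Since $s_*$ maximizes $|\tilde x|$, the value of $|\tilde x|^2+\delta P$ at $s_*$ exceeds its value at every point of $B\setminus I$.\qed

\subsection{Proof of Lemma \ref{lem:escape}}

Let $\mathcal A_n$ be the closed set of paths $x$ such that
\[
\sup_{s\notin(1/n,n)}|x(t,s)|=\sup_{s>0}|x(t,s)|\quad\text{for some }t\in T .
\]
These sets decrease with $n$. Suppose that $\mu+Kh_n\in\mathcal A_n$, with witnessing times $t_n$ and bounded $\|h_n\|$. Along a subsequence, $t_n\to t$ and $h_n\to h$ weakly, so $Kh_n\to Kh$ uniformly. Then $(\mu+Kh)(t,\cdot)\equiv0$, and the lower limit of $\|h_n\|^2$ along this subsequence is at least $\Ln(T)$.

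Therefore $\inf\{\|h\|^2:\mu+Kh\in\mathcal A_n\}>\ell$ for large $n$. Apply \eqref{eq:LD}, with $V=[1/n,n]$.\qed

\end{document}
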